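# A short proof of global existence for the $N$-body Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parmeshwar proved that $N$ light, expanding, well separated gaseous stars with physical vacuum boundaries exist for all time. We give a short self-contained proof. Cauchy's vorticity formula turns the equations into a symmetric system for velocity and stress. One energy estimate for polynomial Galerkin approximations then constructs the solution on the whole half-line. No local existence theory and no high-order curl estimates are needed.

## 1. Introduction

### The problem

Consider
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla\rho^\gamma+\rho\nabla\phi=0,\qquad \phi=-|\cdot|^{-1}*\rho .$$
Put $\alpha=1/(\gamma-1)$ and $\beta=3/\alpha$, and let $\Omega\subset\mathbb R^3$ be the open unit ball. Star number $\kappa\in\{1,\dots,N\}$ initially occupies $\bar x_\kappa+\Omega$. At $\bar x_\kappa+x$ it has density $(\delta W_\kappa(x))^\alpha$ and velocity $x+\mu_\kappa(x)+\theta^1_\kappa(x)$.

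Following [P], write the flow map of this star as $e^\tau\zeta_\kappa$, where $\tau=\log(1+t)$ and
$$\zeta_\kappa=x+e^{-\tau}\bar x_\kappa+(1-e^{-\tau})\mu_\kappa+\theta_\kappa .$$
We usually omit $\kappa$. Set $F=D\zeta$, $J=\det F$ and $P=J^{-1/\alpha}F^{-T}$. The Lagrangian equations are
$$\theta_{\tau\tau}+\theta_\tau+\delta e^{-\beta\tau}W^{-\alpha}\operatorname{div}(W^{\alpha+1}P)+\delta^\alpha e^{-\tau}G=0,\qquad \theta(0)=0,\quad\theta_\tau(0)=\theta^1, \tag{1}$$
where the divergence acts on rows and
$$G_\kappa(x)=\sum_{\kappa'}\int_\Omega k\big(\zeta_\kappa(x)-\zeta_{\kappa'}(z)\big)W_{\kappa'}(z)^\alpha\,dz,\qquad k(y)=\frac y{|y|^3}.$$

### The theorem

Let $w=(1-|x|^2)/2$ and $Z_{ij}=x_i\partial_j-x_j\partial_i$. We write $Z$ for any of $Z_{12},Z_{13},Z_{23}$. A *word* $\Gamma$ is a product, possibly empty, of letters $\partial_j$ and $Z$. Its length is $|\Gamma|$, and $\nu=\nu(\Gamma)$ is its number of letters $\partial_j$. For $\sigma\ge0$, let $X^m_\sigma\subset H^m_{\rm loc}(\Omega)$ be the Hilbert space defined by
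$$\langle f,g\rangle_{m,\sigma}=\sum_{|\Gamma|\le m}\int_\Omega w^{\sigma+\nu(\Gamma)}\,\Gamma f\cdot\Gamma g\,dx .$$

As in [P], assume that $\gamma=1+1/n$ with an integer $n\ge2$, or that $1<\gamma<14/13$. Thus $\alpha\in\{2,3,\dots\}\cup(13,\infty)$. Fix an integer $M\ge2\lceil\alpha\rceil+12$ and a number $L>2$. The hypotheses are as follows.

* **(H1)** $W_\kappa$ is comparable to $\operatorname{dist}(x,\partial\Omega)$, their ratio is smooth near and up to $\partial\Omega$, and $\nabla W_\kappa\in X^M_\alpha$.
* **(H2)** $|s(\bar x_\kappa-\bar x_{\kappa'})+(1-s)(\mu_\kappa(x)-\mu_{\kappa'}(z))|\ge L$ for $\kappa\ne\kappa'$, $s\in[0,1]$ and $x,z\in\Omega$.
* **(H3)** $\sum_\kappa\big(\delta^{-1}\|\theta^1_\kappa\|_{M,\alpha}^2+\|\operatorname{curl}\theta^1_\kappa\|^2_{M,\alpha+1}+\|D\mu_\kappa\|^2_{M,\alpha+1}\big)\le\varepsilon$.

A *solution of order $M$* is a solution of (1) for which
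$$\mathcal S(\tau)=\sum_\kappa\Big(\delta^{-1}e^{\beta\tau}\|\partial_\tau\theta_\kappa\|^2_{M,\alpha}+\|\theta_\kappa\|^2_{M,\alpha}+\|D\theta_\kappa\|^2_{M,\alpha+1}\Big)$$
is locally bounded.

**Theorem.** *There are $\varepsilon_0,\delta_0,C>0$, depending only on $\alpha,M,N,L$ and the $W_\kappa$, with the following property. Assume (H1)–(H3) with $0\le\varepsilon\le\varepsilon_0$ and $0<\delta\le\delta_0$.*

*(a) If $\alpha$ is an integer or $M<3\alpha+4$, then (1) has a unique global solution of order $M$. The maps $\zeta_\kappa(\tau)$ are embeddings with disjoint images, and there are $\theta_\kappa^\infty\in X^M_\alpha$ such that*
$$\mathcal S(\tau)\le C(\varepsilon+\delta),\qquad \|\theta_\kappa(\tau)-\theta_\kappa^\infty\|_{M,\alpha}\le Ce^{-\beta\tau/2}\qquad(\tau\ge0).$$
*Every local solution of order $M$ is a restriction of this one.*

*(b) In the remaining case there is no solution of order $M$ on any interval $[0,T]$ with $T>0$.*

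The main theorem of [P] (Theorem 6.5 of the arXiv version, to which we refer throughout) starts from a local solution of order $M$. For $L$ large, it gives global existence, the bound $C(\varepsilon+\sqrt\delta)$, and convergence of $\theta_\kappa$. It therefore follows from our theorem for every $M$. The norms are compared at the end of Section 2.

Part (b) shows that, for non-integer $\alpha$, the local existence statement in [P] needs an upper bound on $M$.

### Previous work and what is new

Local well-posedness for the Euler equations with physical vacuum is due to Coutand–Shkoller [CS] and Jang–Masmoudi [JM]. Ifrim–Tataru [IT] later gave an Eulerian theory. Global expanding solutions for one light star are due to Hadžić–Jang [HJ] and Parmeshwar–Hadžić–Jang [PHJ].

The only proof for $N$ stars that I know is the one in [P]. It combines an adaptation of the local theory of [JM], the energy and curl estimates of [PHJ], the potential estimates of [HJ], an expansion of the tidal terms, and a continuation argument.

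The curl estimates are needed there because the linearized pressure has the indefinite quadratic form $\operatorname{tr}(V^2)+\alpha^{-1}(\operatorname{tr}V)^2$. Our main step is to insert Cauchy's formula into the equation *before* estimating. This replaces the form by $|V|^2+\alpha^{-1}(\operatorname{tr}V)^2$. The resulting system can be solved by Galerkin's method, and an $L^2$ argument shows that its solution solves (1). This replaces the local theory, the curl estimates and the continuation of local solutions. The better bound and part (b) are by-products.

Several ideas are borrowed:

* the rescaling and (H2) from [PHJ, P];
* the increasing weights from [JM];
* the cutoff-free norms and the commutation of the weighted divergence from Zeng [Z];
* the treatment of self-gravity by tangential derivatives and a div–curl estimate from Gu–Lei [GL] and [HJ].

Modifying a system by a constraint and then propagating the constraint is a classical device, familiar from the Einstein equations.

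No result of these papers is used. We need only textbook facts: Sobolev embedding, interior regularity for Poisson's equation, and the theorems of Picard, Gronwall and Arzelà–Ascoli. Sections 2–4 prove (a) when $\alpha$ is an integer or $M<3\alpha+3$. This includes $M=2\lceil\alpha\rceil+12$ for every admissible $\gamma$. Section 5 settles the remaining $M$.

## 2. Calculus on the ball

Separating the first letter applied in each word gives
$$\langle f,g\rangle_{m,\sigma}=\langle f,g\rangle_{0,\sigma}+\sum_Z\langle Zf,Zg\rangle_{m-1,\sigma}+\sum_j\langle\partial_jf,\partial_jg\rangle_{m-1,\sigma+1}. \tag{2}$$
We use the following facts freely. The norms decrease as $\sigma$ increases. Functions in $C^\infty(\bar\Omega)$ are multipliers. We have $Zw=0$. Permuting the letters of a word changes it by a combination of shorter words with the same $\nu$.

Let $f_r(x)=f(rx)$ for $\frac12\le r\le1$. Then $\Gamma(f_r)=r^\nu(\Gamma f)_r$ and $w(x)\le w(rx)$. Hence dilations are uniformly bounded on $X^m_\sigma$, and $f_r\to f$ as $r\to1$. Mollifying $f_r$ shows that $C^\infty(\bar\Omega)$ is dense. The same procedure approximates gradients by gradients, and it also works with weighted $L^1$ norms.

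**Lemma 1.**

*(a) $\|f\|_{m-1,\sigma}\lesssim\|f\|_{m,\sigma+1}$ and $\|wf\|_{m,\sigma}\lesssim\|f\|_{m,\sigma+2}$.*

*(b) $X^{M-1}_{\alpha+1}\subset C^3(\bar\Omega)$, and $\|w^{\nu/2}\Gamma f\|_\infty\lesssim\|f\|_{M-1,\alpha+1}$ for $|\Gamma|\le M/2$.*

*(c) For $m\in\{M-1,M\}$ and $\sigma\in\{\alpha,\alpha+1\}$, the space $X^m_\sigma$ is an algebra. If $\Phi$ is smooth with bounded derivatives, then $f\mapsto\Phi(f)$ is bounded and Lipschitz on bounded subsets of $X^m_\sigma$. For $|\Gamma|\le M$,*
$$\|\Gamma(fg)-f\,\Gamma g\|_{0,\alpha+1+\nu}\lesssim\|f\|_{M,\alpha+1}\|g\|_{M-1,\alpha+1}.$$

*Proof.* (a) Integrating $\operatorname{div}(w^{\sigma+1}g^2x)$ gives
$$(\sigma+1)\int w^\sigma g^2=(2\sigma+5)\int w^{\sigma+1}g^2+2\int w^{\sigma+1}g\,x\cdot\nabla g .$$
Cauchy–Schwarz yields Hardy's inequality $\|g\|_{0,\sigma}\lesssim\|g\|_{1,\sigma+1}$. Apply it to $\Gamma f$, with $\sigma+\nu$ in place of $\sigma$, to get the first bound. A nonempty word that does not annihilate $w$ contains a letter $\partial_j$. So Leibniz's rule gives $\|wf\|_{m,\sigma}\lesssim\|f\|_{m,\sigma+2}+\|f\|_{m-1,\sigma+1}$, and the second bound follows.

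(b) By (2) and (a), $\partial_j$ maps $X^m_\sigma$ to $X^{m-2}_\sigma$. With $l=\lceil\alpha\rceil+5$, repeated use of (a) therefore gives
$$X^l_{\alpha+1}\subset X^4_0\subset H^2\subset C(\bar\Omega).$$
Since $l+6\le M-1$, the first claim follows.

Given $x$, take $r=\max(|x|,\frac12)$. For all $y\in\Omega$ we have $w(y)\le w(ry)$ and $w(x)\le2w(ry)$. Hence
$$w(x)^{\nu/2}|g(x)|\lesssim w(x)^{\nu/2}\|g_r\|_{l,\alpha+1}\lesssim\|g\|_{l,\alpha+1+\nu}.$$
Take $g=\Gamma f$ and use $l+M/2\le M-1$.

(c) Each term produced by the Leibniz and chain rules is a bounded function times a product $\prod_i\Gamma_if_i$, with $\sum|\Gamma_i|=|\Gamma|$ and $\sum\nu(\Gamma_i)=\nu(\Gamma)$. Estimate a factor with the longest word in weighted $L^2$. The other words have length at most $M/2$, so (b) applies to them. In the commutator, at most $M-1$ letters fall on $g$. For the Lipschitz bound, write $\Phi(f)-\Phi(g)=\int_0^1D\Phi(g+s(f-g))\,ds\,(f-g)$. ∎

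For a matrix field $U$ put
$$D^*_\sigma U=-w^{-\sigma}\operatorname{div}(w^{\sigma+1}U)=-w\operatorname{div}U+(\sigma+1)Ux,\qquad D^*=D^*_\alpha .$$
Then $\langle D^*_\sigma U,v\rangle_{0,\sigma}=\langle U,Dv\rangle_{0,\sigma+1}$. By Lemma 1(a),
$$\|D_\sigma^*U\|_{m-1,\sigma}\lesssim\|U\|_{m,\sigma+1}. \tag{3}$$
Let $\mathcal P_n$ denote the polynomials of degree at most $n$, and $\Pi_n$ the orthogonal projection onto $\mathcal P_n$ in $X^0_\alpha$.

**Lemma 2.**

*(a) For smooth $U,v$, the form $b_{m,\sigma}(U,v)=\langle D^*_\sigma U,v\rangle_{m,\sigma}-\langle U,Dv\rangle_{m,\sigma+1}$ satisfies*
$$|b_{m,\sigma}(U,v)|\lesssim\|U\|_{m,\sigma+1}\|v\|_{m,\sigma}.$$

*(b) If $w^{\alpha+\nu}\Gamma f\in L^1$ for all $|\Gamma|\le m$, then $\langle\Pi_nf,p\rangle_{m,\alpha}=\langle f,p\rangle_{m,\alpha}$ for $p\in\mathcal P_n$. In particular, $\Pi_n$ is an orthogonal projection in every $X^m_\alpha$.*

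*Proof.* (a) We induct on $m$, starting from $b_{0,\sigma}=0$. Write $Z=(A_Zx)\cdot\nabla$ with $A_Z$ constant and antisymmetric, and let $U_j$ be the columns of $U$. Direct calculation gives
$$DZv=ZDv+Dv\,A_Z,\qquad ZD^*_\sigma U=D^*_\sigma(ZU+UA_Z),$$
$$\partial_jD^*_\sigma U=D^*_{\sigma+1}\partial_jU+\sum_iZ_{ji}U_i+(\sigma+1)U_j .$$
By (2),
$$\begin{aligned}b_{m,\sigma}(U,v)={}&\sum_Z\Big[b_{m-1,\sigma}(ZU,Zv)+\langle D^*_\sigma(UA_Z),Zv\rangle_{m-1,\sigma}+\langle ZU,Dv\,A_Z\rangle_{m-1,\sigma+1}\Big]\\&+\sum_j\Big[b_{m-1,\sigma+1}(\partial_jU,\partial_jv)+\Big\langle\sum_iZ_{ji}U_i+(\sigma+1)U_j,\ \partial_jv\Big\rangle_{m-1,\sigma+1}\Big].\end{aligned}$$
Every term has the required bound, by the induction hypothesis, (2) and (3).

(b) Suppose $g\perp\mathcal P_n$ for the weight $w^\sigma$. Then $Zg\perp\mathcal P_n$ for the same weight, because $Z$ is skew and preserves $\mathcal P_n$. Also $\partial_jg\perp\mathcal P_{n-1}$ for the weight $w^{\sigma+1}$, because $D^*_\sigma$ maps $\mathcal P_{n-1}$ into $\mathcal P_n$. Hence $\Gamma(f-\Pi_nf)\perp\mathcal P_{n-\nu}$ for the weight $w^{\alpha+\nu}$. Finally, $\Gamma p\in\mathcal P_{n-\nu}$. ∎

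Combining the two parts and using density, we obtain, uniformly in $n$,
$$\big|\langle\Pi_nD^*U,v\rangle_{M,\alpha}-\langle U,Dv\rangle_{M,\alpha+1}\big|\lesssim\|U\|_{M,\alpha+1}\|v\|_{M,\alpha}\qquad(U\in X^M_{\alpha+1},\ v\in\mathcal P_n). \tag{4}$$

From now on write $W=hw$. By (H1), $h$ is bounded above and below by positive constants, is smooth near $\partial\Omega$, and lies in $H^{M+1}_{\rm loc}$. So $h$, $h^\alpha$ and $\nabla h$ belong to $X^M_{\alpha+1}$.

**Comparison with the norms of [P].** That paper uses Cartesian derivatives on $|x|\le\frac34$. On $|x|\ge\frac14$ it uses $\Lambda^jZ^{\underline n}$ with weight $W^{\sigma+j}$, where $\Lambda=x\cdot\nabla$. The identity
$$|x|^2\partial_j=x_j\Lambda+\sum_ix_iZ_{ij} \tag{5}$$
shows that these norms are equivalent to ours. In particular, its space $\mathcal X^M_\kappa$ is $X^M_\alpha$.

In its energies $S_M$ and $C_M$, the gradient, divergence and curl are taken after these derivatives rather than before. The commutators are bounded by $\|D\theta\|_{M-1,\alpha+1}\le\|\theta\|_{M,\alpha}$, and likewise for $\theta^1$. The factors $F^{-1}$ and $J^{-1/\alpha}$ in those energies change only constants while $|F-I|\le\frac12$. Thus $S_M(\tau)$ is comparable to $\sup_{[0,\tau]}\mathcal S$. Also, the hypothesis $S_M(0)+C_M(0)+\|\nabla\mu_\kappa\|^2_{\mathcal X^M_\kappa}\le\varepsilon$ of [P] implies (H3) with $C\varepsilon$ in place of $\varepsilon$.

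## 3. Gravity

Call a family of maps $(\zeta_\kappa)$ *separated* if $|F_\kappa-I|\le\frac12$ and the images are at mutual distance at least $(L-2)/4$. By convexity of $\Omega$, it then satisfies $|\zeta_\kappa(x)-\zeta_\kappa(z)|\ge\frac12|x-z|$.

**Lemma 3.**

*(a) For two separated families,*
$$\sum_\kappa\|G_\kappa-G'_\kappa\|_{0,\alpha}\lesssim\sum_\kappa\big(\|\zeta_\kappa-\zeta_\kappa'\|_{0,\alpha}+\|F_\kappa-F_\kappa'\|_{0,\alpha+1}\big).$$

*(b) Let $\alpha$ be an integer or $M<3\alpha+3$. There is $\varepsilon_1>0$ such that $\|G_\kappa\|_{M,\alpha}\lesssim1$ for every separated family with $\|F_\kappa-I\|_{M,\alpha+1}\le\varepsilon_1$.*

*Proof.* **Other stars.** In the terms with $\kappa'\ne\kappa$, separation lets us replace $k$ by a smooth function with bounded derivatives. Then (a) is immediate. For (b), the function $\zeta_\kappa-\zeta_\kappa|_{x=0}$ is bounded in $X^M_\alpha$ by (2) and Lemma 1(a). Apply Lemma 1(c) for each fixed $z$ and integrate in $z$.

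It remains to treat
$$G^0(x)=\int_\Omega k(\zeta(x)-\zeta(z))\,H(z)\,w(z)^\alpha\,dz,\qquad H=h^\alpha .$$

**A kernel bound.** For $0<s\le1$ let
$$\mathcal T_sf(x)=\int_\Omega|x-z|^{-2}\,|f(y)|\,w(z)^\alpha\,dz,\qquad y=x+s(z-x).$$
Since $w$ is concave and $0\le w\le1$, we have $w(y)\ge w(x)w(z)$ and $w(y)\ge s\,w(z)$. Hence $w(x)^\alpha w(z)^{2\alpha}\le s^{-1}w(y)^{\alpha+1}$. Minkowski's inequality in the variable $z-x$ now gives
$$\|\mathcal T_sf\|_{0,\alpha}\lesssim s^{-1/2}\|f\|_{0,\alpha+1}. \tag{6}$$
We also have
$$|f(x)-f(z)|\le|x-z|\int_0^1|Df(y)|\,ds. \tag{7}$$
Convex combinations of $\zeta$ and $\zeta'$ also satisfy $|F-I|\le\frac12$. So (7) and the bound on $Dk$ give $|G^0-G'^0|\lesssim\int_0^1\mathcal T_s(F-F')\,ds$, and (6) proves (a).

By this bound and (6), $G^0\in X^0_\alpha$ depends continuously on $(F,H)\in X^M_{\alpha+1}$. By density and weak compactness, we may therefore assume in (b) that $\zeta$ and $H$ are smooth.

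**Tangential derivatives.** Rotating $x$ and $z$ together shows that $Z$ acts on the integrand of $G^0$ as $Z_x+Z_z$. So if $\nu(\Gamma)=0$ and $|\Gamma|\le M$, then $\Gamma G^0$ is a sum of terms
$$\int_\Omega D^jk(\zeta(x)-\zeta(z))\big[\Gamma_1\zeta(x)-\Gamma_1\zeta(z),\dots,\Gamma_j\zeta(x)-\Gamma_j\zeta(z)\big]\,\Gamma_0H(z)\,w(z)^\alpha\,dz,$$
with $\sum|\Gamma_i|=|\Gamma|$. The kernel is $O(|x-z|^{-2-j})$, and (7) gains a factor $|x-z|$ from each difference. By Lemma 1(b), all of $\Gamma_0H,D\Gamma_1\zeta,\dots,D\Gamma_j\zeta$ are bounded, except possibly one with the longest word. That one is bounded in $X^0_{\alpha+1}$. Thus (6) gives
$$\|G^0\|_{\tan}\lesssim1,\qquad\text{where}\quad\|f\|_{\tan}=\sum_{|\Gamma|\le M,\ \nu(\Gamma)=0}\|\Gamma f\|_{0,\alpha}.$$

**All derivatives.** For a matrix $U$ let $\mathcal LU=(\operatorname{tr}U,\ U-U^T)$. We claim that, for $\varepsilon_1$ small and any vector field $f$ smooth in the open ball,
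$$\|f\|_{M,\alpha}\lesssim\|\mathcal L(Df\,F^{-1})\|_{M-1,\alpha+1}+\|f\|_{\tan}. \tag{8}$$

First let $F=I$ and $f\in C^\infty(\bar\Omega)$. The identity
$$\Lambda f^i=x_i\operatorname{div}f-\sum_j\big(x_j(\partial_if^j-\partial_jf^i)+Z_{ij}f^j\big)$$
and (5) give $|x||Df|\lesssim|\mathcal LDf|+\sum_Z|Zf|$. Near the origin, apply $\int|Dg|^2=\int|\operatorname{div}g|^2+|\operatorname{curl}g|^2$ to a cutoff of $f$. Together these yield
$$\|Df\|_{0,\sigma}\lesssim\|\mathcal LDf\|_{0,\sigma}+\sum_Z\|Zf\|_{0,\sigma}+\|f\|_{0,\sigma}.$$
Apply this to $\Gamma f$, with $|\Gamma|<M$ and $\sigma=\alpha+1+\nu(\Gamma)$. It bounds $\partial_j\Gamma f$ in terms of $\Gamma\mathcal LDf$ and of words that are shorter than $\partial_j\Gamma$ or have fewer letters $\partial$. Every word with $\nu\ge1$ is a permutation of some $\partial_j\Gamma$. Induction on length plus $\nu$ proves (8) in this case.

For general $F$, Lemma 1(c) gives $\|Df(I-F^{-1})\|_{M-1,\alpha+1}\lesssim\varepsilon_1\|f\|_{M,\alpha}$, which we absorb. For general $f$, apply the result to $f_r,F_r$ and let $r\to1$. This proves (8).

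Now $G^0=(\nabla\varphi)\circ\zeta$, where $\varphi$ is a Newtonian potential with $(\Delta\varphi)\circ\zeta=4\pi w^\alpha H/J$. So $G^0$ is smooth in $\Omega$ and
$$\mathcal L(DG^0F^{-1})=(4\pi w^\alpha H/J,\ 0). \tag{9}$$
By (8) and Lemma 1(c), it suffices to check that $w^\alpha\in X^{M-1}_{\alpha+1}$. For integer $\alpha$ this is clear. Otherwise $|\Gamma w^\alpha|\lesssim w^{\alpha-\nu}$, and $\int w^{3\alpha+1-\nu}<\infty$ because $\nu\le M-1<3\alpha+2$. ∎

## 4. Proof of the theorem

In this section $\alpha$ is an integer or $M<3\alpha+3$.

### Step 1. A symmetric system

Put $c=\sqrt\delta\,e^{-\beta\tau/2}$ and $V=F_\tau F^{-1}$, and let
$$\omega=D(\mu+\theta^1)-D(\mu+\theta^1)^T,\qquad K=V-V^T-e^{-\tau}F^{-T}\omega F^{-1}.$$
The initial conditions give $K(0)=0$, and (H3) gives $\|\omega\|_{M,\alpha+1}\lesssim\sqrt\varepsilon$.

Both forces in (1) have the form $F^{-T}\nabla(\text{scalar})$. This is clear for $G$. For the pressure, Piola's identity $\operatorname{div}(JF^{-T})=0$ gives
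$$W^{-\alpha}\operatorname{div}(W^{\alpha+1}P)=(\alpha+1)F^{-T}\nabla(WJ^{-1/\alpha}).$$
For a field $Y$ of this form, $F^TDY$ is symmetric. Also $\zeta_{\tau\tau}+\zeta_\tau=\theta_{\tau\tau}+\theta_\tau$.

Suppose that the left side of (1) equals $c^2g$ for some vector field $g$. Applying $\partial_\tau+1$ to $F^TKF=F^TF_\tau-F_\tau^TF-e^{-\tau}\omega$ gives
$$K_\tau+K+V^TK+KV=c^2\big(Dg\,F^{-1}-(Dg\,F^{-1})^T\big). \tag{10}$$
In particular, $K=0$ for solutions of (1). This is Cauchy's vorticity formula.

Define a linear map $B$ on matrices by $BU=h\big(UF^{-1}+\alpha^{-1}\operatorname{tr}(UF^{-1})I\big)P$. It is symmetric and positive definite, because
$$BU:U'=hJ^{-1/\alpha}\big(UF^{-1}:U'F^{-1}+\alpha^{-1}\operatorname{tr}(UF^{-1})\operatorname{tr}(U'F^{-1})\big).$$
Since $P_\tau=-(V^T+\alpha^{-1}(\operatorname{tr}V)I)P$, we have
$$(hP)_\tau+BF_\tau=h(V-V^T)P=e^{-\tau}hF^{-T}\omega F^{-1}P+hKP. \tag{11}$$
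The product rule gives
$$-W^{-\alpha}\operatorname{div}(W^{\alpha+1}P)=D^*\big(h(P-I)\big)-(\alpha+1)\nabla W-\alpha w(P-I)\nabla h. \tag{12}$$
So for a solution of (1), the functions $\theta$, $v=\theta_\tau/c$ and $Q=h(P-I)$ satisfy
$$\boxed{\begin{aligned}\theta_\tau&=cv,\\ v_\tau+(1-\beta/2)v&=cD^*Q+f,\\ Q_\tau+BF_\tau&=e^{-\tau}hF^{-T}\omega F^{-1}P,\end{aligned}} \tag{13}$$
with initial data $(0,\delta^{-1/2}\theta^1,0)$. Here $F_\tau=e^{-\tau}D\mu+cDv$ and
$$f=-c\big((\alpha+1)\nabla W+\alpha w(P-I)\nabla h\big)-c^{-1}\delta^\alpha e^{-\tau}G .$$

We now treat $Q$ as an independent unknown. The quantities $F,P,B,f$ are still computed from $\theta$.

### Step 2. The energy estimate

Apply $\Pi_n$ to $v(0)$ and to the right side of the second equation in (13). Seek $\theta,v\in\mathcal P_n$ and $Q\in X^M_{\alpha+1}$, and put
$$\mathcal N^2=\sum_\kappa\big(\|\theta\|^2_{M,\alpha}+\|v\|^2_{M,\alpha}+\|D\theta\|^2_{M,\alpha+1}+\|Q\|^2_{M,\alpha+1}\big).$$
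By (H2), for $\kappa\ne\kappa'$,
$$|\zeta_\kappa(x)-\zeta_{\kappa'}(z)|\ge L-2-\|\theta_\kappa\|_\infty-\|\theta_{\kappa'}\|_\infty .$$
So there is $\varepsilon_2\in(0,1)$ such that $\mathcal N,\sqrt\varepsilon\le\varepsilon_2$ imply $\|F-I\|_{M,\alpha+1}\le\varepsilon_1$, $|F-I|\le\frac14$, and mutual distance at least $(L-2)/2$.

By Lemmas 1 and 3(a), the projected system is then an ODE in a Banach space. For fixed $n$, its right side is bounded and Lipschitz on $\{\mathcal N\le\varepsilon_2\}$. Its solution exists as long as $\mathcal N<\varepsilon_2$. We estimate it on that interval, with constants independent of $n$.

Let $\lambda=c+c^{-1}\delta^\alpha e^{-\tau}+\sqrt\varepsilon\,e^{-\tau}$. Since $\alpha\ge2$ and $0<\beta\le\frac32$, for $\delta\le1$ we have
$$\int_0^\infty\lambda\,d\tau\lesssim\sqrt\varepsilon+\sqrt\delta .$$
Lemmas 1 and 3(b) give
$$\|f\|_{M,\alpha}+\|D\theta_\tau\|_{M-1,\alpha+1}+\|B_\tau\|_\infty\lesssim\lambda .$$
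Apply a word of length at most $M$ to the third equation. By Lemma 1(c),
$$\Gamma Q_\tau+B\,\Gamma D\theta_\tau=R_\Gamma,\qquad\|R_\Gamma\|_{0,\alpha+1+\nu}\lesssim\lambda. \tag{14}$$

Define
$$E=\sum_\kappa\Big(\|\theta\|^2_{M,\alpha}+\|v\|^2_{M,\alpha}+\sum_{|\Gamma|\le M}\int w^{\alpha+1+\nu}\big(B^{-1}\Gamma Q:\Gamma Q+|\Gamma Q+B\,\Gamma D\theta|^2\big)\Big).$$
Since $B$ is bounded and uniformly positive, $E$ is comparable to $\mathcal N^2$. By (4), Lemma 2(b) and $\beta<2$,
$$\frac d{d\tau}\|v\|^2_{M,\alpha}\le2c\langle Q,Dv\rangle_{M,\alpha+1}+C\lambda\mathcal N .$$
By (14) and the symmetry of $B$,
$$\frac d{d\tau}\sum_\Gamma\int w^{\alpha+1+\nu}B^{-1}\Gamma Q:\Gamma Q=-2c\langle Q,Dv\rangle_{M,\alpha+1}+O(\lambda\mathcal N).$$
The leading terms cancel. The other two parts of $E$ have derivative $O(\lambda\mathcal N)$, because $\theta_\tau=cv$ and
$$(\Gamma Q+B\,\Gamma D\theta)_\tau=R_\Gamma+B_\tau\Gamma D\theta .$$
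Thus $E'\le C\lambda\mathcal N$. Since $E(0)\le\varepsilon$, integration gives
$$\sup_{[0,\tau]}\mathcal N^2\lesssim\varepsilon+(\sqrt\varepsilon+\sqrt\delta)\sup_{[0,\tau]}\mathcal N,\qquad\text{hence}\qquad\mathcal N^2\le C(\varepsilon+\delta). \tag{15}$$
For small $\varepsilon_0$ and $\delta_0$ this keeps $\mathcal N\le\varepsilon_2/2$. So the approximate solutions are global and satisfy (15).

### Step 3. The limit

By (13), (3) and Lemma 2(b), the functions $\theta,v,Q$ and their time derivatives are bounded in $X^{M-1}_{\alpha+1}\subset C^3(\bar\Omega)$, uniformly in $n$. A subsequence therefore converges in $C^2(\bar\Omega)$, locally uniformly in $\tau$.

Polynomials are dense, so $\Pi_n\to I$ strongly in $X^0_\alpha$. With Lemma 3(a), this shows that the limit solves (13). It satisfies (15) by weak lower semicontinuity. Its time derivatives are bounded in $C^3$ and, by (13), continuous in $X^0_{\alpha+1}$. Hence they are continuous in $C^2$, and the calculations of Step 1 apply.

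### Step 4. The limit solves (1)

Let $g=D^*\big(Q-h(P-I)\big)$, so that $g(0)=0$. By (12) and the first two equations of (13), the left side of (1) equals $c^2g$. Thus (10) holds. By (11) and the third equation of (13),
$$g_\tau=-D^*(hKP).$$
Put
$$\mathcal E=\|g\|^2_{0,\alpha}+\frac1{2c^2}\int w^{\alpha+1}hJ^{-1/\alpha}|K|^2 .$$
The derivative of the first term is
$$-2\int w^{\alpha+1}hJ^{-1/\alpha}\,K:(Dg\,F^{-1}).$$
By (10) and the antisymmetry of $K$, the derivative of the second term is the negative of this, plus $O(\mathcal E)$. So $\mathcal E'\le C\mathcal E$ and $\mathcal E(0)=0$. Hence $g=0$, and $\theta$ solves (1).

We have $\mathcal S\le\mathcal N^2\le C(\varepsilon+\delta)$, and the family $(\zeta_\kappa)$ is separated. For $\tau'>\tau$,
$$\|\theta(\tau')-\theta(\tau)\|_{M,\alpha}\le\int_\tau^\infty c\,\mathcal N\lesssim e^{-\beta\tau/2}.$$
This gives $\theta^\infty$ and the rate of convergence.

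### Step 5. Uniqueness

Let $\theta'$ be a solution of order $M$ that agrees with $\theta$ up to a time $\tau_0\ge0$. It remains separated slightly beyond $\tau_0$, and it solves (13) by Step 1. The differences, marked by tildes, satisfy
$$\tilde\theta_\tau=c\tilde v,\qquad\tilde v_\tau+(1-\beta/2)\tilde v=cD^*\tilde Q+\tilde f,\qquad\tilde Q_\tau+BD\tilde\theta_\tau=O(|D\tilde\theta|).$$
Form $\tilde E$ from the differences as in Step 2, using only the empty word. Lemma 3(a) gives $\|\tilde f\|_{0,\alpha}\lesssim\tilde E^{1/2}$. The same cancellation gives $\tilde E'\le C\tilde E$, so $\tilde E=0$ slightly beyond $\tau_0$. By continuity, the solutions agree wherever both are defined. ∎

## 5. Large $M$ when $\alpha$ is not an integer

Let $\alpha>13$ be a non-integer, and let $M_*$ be the integer in $[3\alpha+3,3\alpha+4)$. Note that $M_*\ge2\lceil\alpha\rceil+12$. It remains to prove (a) for $M=M_*$ and (b) for $M>M_*$. Both follow by identifying the singular part of $G$.

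**The singular part.** Take $M=M_*$ and a separated family with $\|F-I\|_{M,\alpha+1}\le\varepsilon_1$. Estimate (8) and the tangential and tidal bounds did not use an upper bound on $M$, so they still hold. Put
$$\xi=F^{-T}x,\qquad a=-\frac{4\pi H}{(\alpha+1)J}\,\frac{\xi}{|\xi|^2+w}.$$
By Lemma 1(c), $\|a\|_{M,\alpha+1}\lesssim1$. Writing $\nu_i=\nu(\Gamma_i)$, we claim that
$$\|(\Gamma_1w^{\alpha+1})\,\Gamma_2a\|_{0,\alpha+\nu_1+\nu_2}\lesssim1\qquad\text{if }|\Gamma_1|+|\Gamma_2|\le M\text{ and }\nu_1<M. \tag{16}$$
If $|\Gamma_2|\le M/2$, use Lemma 1(b) and $\int w^{3\alpha+2-\nu_1}<\infty$. Otherwise $\nu_1<M/2\le2\alpha+1$, so $w^{\nu_1}|\Gamma_1w^{\alpha+1}|^2\lesssim w$. This proves (16).

Next,
$$D(w^{\alpha+1}a)F^{-1}=\frac{4\pi w^\alpha H}{J}\,\frac{\xi\otimes\xi}{|\xi|^2+w}+w^{\alpha+1}Da\,F^{-1}.$$
The last term is bounded in $X^{M-1}_{\alpha+1}$ by (16). The first term is symmetric. Its trace differs from $4\pi w^\alpha H/J$ by $4\pi w^{\alpha+1}HJ^{-1}(|\xi|^2+w)^{-1}$, which is also bounded in $X^{M-1}_{\alpha+1}$.

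Apply (8) to $G^0-w^{\alpha+1}a$, using (9) and smoothing as before. This gives $\|G-w^{\alpha+1}a\|_{M,\alpha}\lesssim1$. By (16), for $|\Gamma|\le M$ we have, in $X^0_{\alpha+\nu}$,
$$\Gamma G=O(1)\quad\text{if }\nu<M,\qquad\Gamma G=a\,\Gamma w^{\alpha+1}+O(1)\quad\text{if }\nu=M. \tag{17}$$

**Existence for $M=M_*$.** By (17), $G$ is bounded in $X^{M-1}_\alpha$. So the only change in Section 4 is the estimate of the gravity term in $E'$. Lemma 2(b) and (17) give
$$\langle\Pi_nG,v\rangle_{M,\alpha}=\ell(a,v)+O(\mathcal N),\qquad\ell(a,u)=\sum_{|\Gamma|=\nu=M}\int w^{\alpha+M}(\Gamma w^{\alpha+1})\,a\cdot\Gamma u .$$
Since $\int w^{3\alpha+3-M}<\infty$, Cauchy–Schwarz and Lemma 1(a) give
$$|\ell(a,u)|\lesssim\|a\|_\infty\|Du\|_{M-1,\alpha}\lesssim\|a\|_\infty\|Du\|_{M,\alpha+1}.$$
The new term in $E'$ is $-2\sum_\kappa\ell(qa,\theta_\tau)$, where $q=\delta^{\alpha-1}e^{-(1-\beta)\tau}$ and now $\beta<1$. We have $\|qa\|_\infty+\|(qa)_\tau\|_\infty\lesssim q$. Integrating by parts in time bounds the integral of the new term by $C\delta^{\alpha-1}\sup\mathcal N$. So (15) still holds, which completes the proof of (a).

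**Non-existence for $M>M_*$.** Suppose that a solution of order $M$ exists on $[0,T]$. Then $F_\tau$ is bounded in $X^{M_*}_{\alpha+1}$ and $F(0)=I$. After shrinking $T$, formula (17) therefore holds at order $M_*$ on $[0,T]$.

By (12) and (3), the pressure term is bounded in $X^{M-1}_\alpha\subset X^{M_*}_\alpha$. Integrating (1) in time shows that $\int_0^Te^{-\tau}G\,d\tau\in X^{M_*}_\alpha$. By (17),
$$\bar a\;\partial_1^{M_*}w^{\alpha+1}\in X^0_{\alpha+M_*},\qquad\text{where}\quad\bar a=\int_0^Te^{-\tau}a\,d\tau .$$
The function $\bar a$ is continuous on $\bar\Omega$. It does not vanish on $\partial\Omega$, because $x\cdot\xi=\xi\cdot F\xi>0$ there. Since $\alpha$ is not an integer, $|\partial_1^{M_*}w^{\alpha+1}|\gtrsim w^{\alpha+1-M_*}$ near $(1,0,0)$. So $w^{3\alpha+2-M_*}$ is integrable near that point. This contradicts $M_*\ge3\alpha+3$ and proves (b). ∎
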